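# Interventional Distributions under Feedback: Complete Axioms and Identification from Single-Variable Interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the families of interventional distributions generated by structural causal models with real variables, continuous mechanisms, independent noises and stable feedback. The mechanisms may be nonlinear, and the noises may have any dimension. The central axiom says that, under every intervention, the ranks of the free variables within their own mechanisms are independent and uniform. For smooth families this extends the truncated factorization to cyclic graphs, with a determinant in place of the product. It follows that $d$-separation, which no longer implies conditional independence, still bounds the rank of the conditional density. We then prove that the observational distribution and one intervention on each variable determine the causal graph and the outcome of every joint intervention. For bounded variables the only further assumption is that certain density ratios are positive and Lipschitz; neither additivity nor faithfulness is needed. The model is recovered by a convergent iteration, which also gives a necessary and sufficient condition for single-variable interventional distributions to come from such a model.

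*MSC subject classifications.* Primary 62H22; secondary 62D20, 62A01.

*Keywords.* Causal cycles, identifiability, interventional distributions, Markov properties, structural causal models.

## 1. Introduction

A causal model should predict experiments that have not been performed. A biologist who has perturbed $N$ genes one at a time, for instance, would like to know what happens when several are perturbed together. If the causal graph is acyclic and there is no hidden confounding, the answer is the truncated factorization [16]: after the variables in $I$ are set to $x_I$, the others have density

$$\prod_{i\notin I}p(x_i\mid x_{\mathrm{pa}(i)}).$$

This formula characterizes the possible interventional distributions, implies the Markov property, and reduces joint interventions to single ones.

Genes, however, regulate each other in cycles. For a cyclic structural causal model (SCM) the product need not integrate to one, and $d$-separation need not imply conditional independence [22]. To learn the graph from conditional independences, one may have to intervene on all but one of the variables at once [14].

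Sadeghi and Soo [18] proposed to base causal reasoning on axioms for a family $\{P_{\mathrm{do}(1)},\dots,P_{\mathrm{do}(N)}\}$ of single-variable interventional distributions, and to derive the causal graph from the family. Their graphs may contain cycles. Their axioms for measuring causal effects are confined to ancestral graphs, and they leave the cyclic case and concurrent interventions for future work.

We settle these questions for real variables with continuous mechanisms and independent noises. There are three conclusions. (1) Under feedback, the laws of the separate mechanisms still determine the law of the system. (2) The families that arise have a complete axiomatization. (3) Together with observation, single-variable interventions determine everything else.

### 1.1. Key results

Let $F_i(x)$ be the probability that $X_i\le x_i$ when every other variable $X_j$ is held at $x_j$. Theorem 3 gives three axioms, stated in terms of $F$, that are necessary and sufficient for a family to be generated by a stable SCM. For bounded variables, stability means only that the equations have a unique solution under every intervention. When $F$ is smooth, the density after intervening on $I$ is

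$$\det\big(\partial F_i/\partial x_j\big)_{i,j\notin I};$$

see Theorem 6. From this we obtain a Markov property for $d$-separation that allows both cycles and latent variables (Theorem 9).

The main identification result is Theorem 13. Put $h_i(x)=p(x_{-i}\mid \mathrm{do}(x_i))/p(x)$, a ratio that is known from observation and one experiment. We show that $g=F^{-1}$ solves

$$\partial g_i/\partial u_i=h_i(g(u)),\qquad i=1,\dots,N.$$

On a cube, with $g_i=0$ at $u_i=0$, this system has exactly one solution when the $h_i$ are Lipschitz. Hence $N+1$ distributions determine the outcomes of interventions on all $2^N$ sets of variables. Theorem 14 is a version for unbounded variables. Example 17 shows that identification fails for discontinuous mechanisms, so no calculus that is sound for all uniquely solvable SCMs can yield it.

### 1.2. Related works

For acyclic models, characterizations of interventional distributions were given by Tian, Kang and Pearl [23] and by Bareinboim, Brito and Pearl [1]. For cyclic SCMs with measurable mechanisms, solvability, $\sigma$-separation and a sound do-calculus are developed in [2, 5, 6]. Uniquely solvable models with finitely many states retain the product formula; see [4].

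Hyttinen, Eberhardt and Hoyer [11] characterized the experiments that identify a *linear* cyclic model. One intervention per variable suffices there, even with confounding. For nonlinear cyclic models with additive noise there are likelihood methods [21], with guarantees up to interventional Markov equivalence under faithfulness [20]. Nonparametric simultaneous equations have been identified using exogenous regressors and noises that can be recovered from the variables [13]. We know of no earlier identification of general nonlinear cyclic models from single-variable interventions.

A Jacobian formula for the density is standard when each noise is a scalar function of the variables [13, 21, 22]. Theorem 3 shows that assuming such noises loses no generality. Under smoothness hypotheses, the determinant formula can also be obtained from the wedge formula of Mathis and Stecconi [12] for independent random hypersurfaces, combined with the identity of Hoderlein and Mammen [10] for derivatives of conditional quantiles. Our proof of Theorem 3 uses no derivatives. Its acyclic case is Rosenblatt's transformation [17], and a finite analogue of its uniform ranks is the refined-index bijection for unique sink orientations of grids [8]. Differential systems of the above type, and their solution by successive approximation, go back to Darboux [3].

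### 1.3. Structure of the manuscript

Section 2 defines the models. Section 3 contains the axioms and the determinant formula, and Section 4 treats the causal graph and its Markov property. Section 5 concerns single-variable interventions. Section 6 gives cases in which fewer experiments suffice or more are needed, and Section 7 concludes. Two proofs are deferred to the Appendix.

## 2. Preliminaries

### 2.1. Notation and graphs

Let $V=\{1,\dots,N\}$ with $N\ge2$. The state space is $\mathcal X=\mathcal X_0^V$, where $\mathcal X_0$ is either $[0,1]$ or $\mathbb R$. We put $\mathcal U=[0,1]$ in the first case and $\mathcal U=(0,1)$ in the second. We write $x_{-i}=x_{V\setminus\{i\}}$ and use $\|\cdot\|$ for the maximum norm. Throughout, $I$ is a set of intervened variables and $S=V\setminus I$ is the set of free variables.

Graphs are directed and may have cycles. The *family* of a node $i$ is $\mathrm{fa}(i)=\mathrm{pa}(i)\cup\{i\}$. Let $A,B,C$ be disjoint, and let $W$ consist of their members and all their ancestors. We use the moralization form of $d$-separation [22]: $A$ and $B$ are *$d$-separated* by $C$ if $W\setminus C$ can be split into sets $A'\supseteq A$ and $B'\supseteq B$ such that no $\mathrm{fa}(i)$ with $i\in W$ meets both.

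### 2.2. Structural causal models

An SCM consists of equations

$$X_i=\phi_i(X_{-i},\epsilon_i),\qquad i\in V,$$

with independent noises $\epsilon_i$. We often write $\phi_i(x,e_i)$ for $\phi_i(x_{-i},e_i)$. The SCM is *continuous* if the following hold for every $i$.

- The noise $\epsilon_i$ takes values in a separable metric space and falls in each nonempty open set with positive probability.
- The function $\phi_i$ is jointly continuous.
- For each $x$, the function $\phi_i(x,\cdot)$ takes every value in the interior of $\mathcal X_0$, and the law of $\phi_i(x,\epsilon_i)$ has no atoms.

The SCM is *simple* if, for all $I$, $x_I$ and noise values $e$, the equations indexed by $S$ have exactly one solution (compare [2]). We denote it by $\xi_S(x_I,e)\in\mathcal X$, with the fixed coordinates included.

Fix $i\in S$, $x_I$ and $e$. The *response curve* $\gamma(t)$ is the solution of the equations in $S\setminus\{i\}$ when $x_i$ is also held fixed, at $t$. It does not depend on $e_i$. We have $\xi_S(x_I,e)=\gamma(T)$, where $T$ is the unique root of $t=\phi_i(\gamma(t),e_i)$. A simple continuous SCM is *stable* if, for all such choices,

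$$\operatorname{sgn}\big(t-\phi_i(\gamma(t),e_i)\big)=\operatorname{sgn}(t-T)\qquad\text{for every }t\in\mathcal X_0. \tag{1}$$

In words, when one variable is held away from equilibrium and the others adjust, its mechanism pulls it back. This is a global form of Hicks's perfect stability [9]. For a linear model $X=BX+\epsilon$ it says that all principal minors of $\mathrm{Id}-B$ are positive.

**Lemma 1.** *Consider a continuous SCM.*

*(i) If $\mathcal X_0=[0,1]$ and the SCM is simple, then it is stable.*

*(ii) If each map $\phi(\cdot,e)$ is a contraction in an $\ell^p$ norm, $1\le p\le\infty$, then the SCM is stable.*

*(iii) If the SCM is stable, then every $\xi_S$ is jointly continuous.*

*Proof.* (i) The curve $\gamma$ has a closed graph in a compact set, so it is continuous. The function $t-\phi_i(\gamma(t),e_i)$ is nonpositive at $0$, is nonnegative at $1$, and vanishes only at $T$. This gives (1).

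(ii) Banach's fixed point theorem shows that the SCM is simple. For $t\neq T$ put $d=\gamma(t)-\gamma(T)$. The vector $\phi_S(\gamma(t),e)-\phi_S(\gamma(T),e)$ has smaller norm than $d_S$, and agrees with it except in coordinate $i$. Hence $|\phi_i(\gamma(t),e_i)-T|<|t-T|$, which gives (1).

(iii) We use induction on $|S|$. For $i\in S$ and fixed $t$, (1) gives $\{T<t\}=\{\phi_i(\gamma(t),e_i)<t\}$. By the induction hypothesis this set of pairs $(x_I,e)$ is open. The same holds for $\{T>t\}$, so the $i$-th coordinate of $\xi_S$ is continuous. ∎

### 2.3. Rank maps

A *rank map* is a continuous map $F:\mathcal X\to\mathcal U^V$ such that each $F_i$, as a function of $x_i$, is an increasing bijection from $\mathcal X_0$ onto $\mathcal U$. A continuous SCM has the rank map

$$F_i(x)=\mathbb P\big(\phi_i(x,\epsilon_i)\le x_i\big).$$

Continuity follows from dominated convergence and the absence of atoms. Strict monotonicity holds because the preimage under $\phi_i(x,\cdot)$ of an open subinterval of $\mathcal X_0$ is open and nonempty.

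Conversely, let $F$ be a rank map and let $q_i(x_{-i},\cdot)$ be the inverse of $x_i\mapsto F_i(x)$. The function $q_i$ is jointly continuous. The *quantile SCM* of $F$ is the continuous SCM $X_i=q_i(X_{-i},U_i)$, where the $U_i$ are independent and uniform on $\mathcal U$. Its equations can be written as $F_i(X)=U_i$, and

$$\operatorname{sgn}\big(x_i-q_i(x,u_i)\big)=\operatorname{sgn}\big(F_i(x)-u_i\big). \tag{2}$$

We call a map $F$ *concordant* if for all $x\ne y$ there is an $i$ with

$$(x_i-y_i)\big(F_i(x)-F_i(y)\big)>0.$$

These are the $P$-functions of [15]. A concordant map is injective, and its inverse is concordant. The maps $x_S\mapsto F_S(x_S,x_I)$ into $\mathcal U^S$ are the *partial maps* of $F$. When $\mathcal X_0=[0,1]$ they are always onto, by Brouwer's theorem applied to $q_S$.

**Lemma 2.** *The quantile SCM of a rank map $F$ is stable if and only if $F$ is concordant and all its partial maps are onto.*

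The proof is in the Appendix.

## 3. Complete interventional families

### 3.1. Axiomatization

A *complete interventional family* assigns to each $I\subseteq V$ and each $x_I$ a probability measure $P_{\mathrm{do}(x_I)}$ on $\mathcal X$ under which $X_I=x_I$. The member with $I=\emptyset$ is the observational distribution $P$. A stable SCM *generates* the family consisting of the laws of $\xi_S(x_I,\epsilon)$. For an arbitrary family, define

$$F_i(x)=P_{\mathrm{do}(x_{-i})}(X_i\le x_i).$$

**Axiom 1 (Continuity).** $F$ is a rank map.

**Axiom 2 (Concordance).** $F$ is concordant. If $\mathcal X_0=\mathbb R$, its partial maps are also onto.

**Axiom 3 (Independent ranks).** Under every $P_{\mathrm{do}(x_I)}$, the variables $F_i(X)$, $i\notin I$, are independent and uniformly distributed.

**Theorem 3 (Representation).** *A complete interventional family is generated by a stable SCM if and only if it satisfies Axioms 1–3. In that case it is generated by the quantile SCM of $F$, which is stable.*

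**Remark 4.** Axioms 1 and 2 restrict only $F$, and Axiom 3 then fixes the whole family. When the dependence among the coordinates is acyclic, Axiom 2 follows from Axiom 1. In general $F_i(X)$ is not a function of $\epsilon_i$ alone, so Axiom 3 does not merely restate the independence of the noises. The two SCMs in the theorem may have different counterfactuals. ◇

### 3.2. Replacing one mechanism

The proof replaces the mechanisms by their quantile functions, one at a time.

**Lemma 5.** *Let $\mathcal C$ be a stable SCM with rank map $F$. Obtain $\mathcal C'$ by replacing its $i$-th equation with $X_i=q_i(X_{-i},U_i)$. Then $\mathcal C'$ is stable and generates the same family as $\mathcal C$.*

*Proof.* Subsystems that omit the $i$-th equation are unchanged. So fix $S\ni i$, $x_I$ and $e_{-i}$. The response curve $\gamma$ of $i$ is the same in both models. Let $\gamma(T(e_i))$ be the solution in $\mathcal C$. By (1),

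$$\{T\le t\}=\{\phi_i(\gamma(t),e_i)\le t\},\qquad \{T=t\}=\{\phi_i(\gamma(t),e_i)=t\}.$$

The first identity shows that $T(\epsilon_i)$ has distribution function

$$H(t)=F_i(\gamma(t)).$$

The second shows that $T(\epsilon_i)$ has no atoms and that $T$ takes every interior value. Since $T$ is continuous by Lemma 1(iii), every open subinterval of $\mathcal X_0$ has positive probability. Thus $H$ is an increasing bijection from $\mathcal X_0$ onto $\mathcal U$.

By (2), when $U_i=u$ the subsystem $S$ of $\mathcal C'$ has the unique solution $\gamma(H^{-1}(u))$, and it satisfies (1) at the index $i$. Moreover, $H^{-1}(U_i)$ has the same law as $T(\epsilon_i)$. The solutions of the two models therefore have the same conditional law given $\epsilon_{-i}$, and hence the same law.

It remains to verify (1) in $\mathcal C'$ at an index $j\in S\setminus\{i\}$. Fix $u$. Let $y(t,s)$ solve the equations in $S\setminus\{i,j\}$ with $x_i=t$ and $x_j=s$, and let $y(t^*,s^*)$ be the solution of the subsystem $S$ of $\mathcal C'$. Stability of $\mathcal C$ on $S\setminus\{i\}$ gives a continuous function $b$ with

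$$\operatorname{sgn}\big(s-\phi_j(y(t,s),e_j)\big)=\operatorname{sgn}(s-b(t)).$$

The first part of the proof, applied to $S\setminus\{j\}$ and to $S$, gives a function $a$ with

$$\operatorname{sgn}\big(t-q_i(y(t,s),u)\big)=\operatorname{sgn}(t-a(s)),\qquad \operatorname{sgn}\big(t-a(b(t))\big)=\operatorname{sgn}(t-t^*). \tag{3}$$

Here $b(t^*)=s^*$ and $a(s^*)=t^*$. The response curve of $j$ in $\mathcal C'$ is $s\mapsto y(a(s),s)$, so we must show that $s-b(a(s))$ has the sign of $s-s^*$.

Suppose this fails for some $s\ne s^*$. Then $s$ lies in the closed interval with endpoints $b(t^*)$ and $b(a(s))$. By continuity, $s=b(t')$ for some $t'\neq t^*$ in the closed interval with endpoints $t^*$ and $a(s)$. But then $t'-a(b(t'))=t'-a(s)$ is zero or has the sign opposite to that of $t'-t^*$. This contradicts (3). ∎

*Proof of Theorem 3.* Suppose a stable SCM generates the family. Then $F$ is its rank map, so Axiom 1 holds. After $N$ applications of Lemma 5, we find that the quantile SCM of $F$ is stable and generates the same family. Lemma 2 gives Axiom 2, and the equations $F_S(X)=U_S$ give Axiom 3.

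Conversely, suppose the axioms hold. By Lemma 2 the quantile SCM is stable. By Lemma 1(iii), each partial map is a homeomorphism whose inverse is given by $\xi_S(x_I,\cdot)$. Axiom 3 therefore says that $P_{\mathrm{do}(x_I)}$ is the law of $\xi_S(x_I,U)$. ∎

### 3.3. The determinant formula

Write $D_SF=(\partial F_i/\partial x_j)_{i,j\in S}$.

**Theorem 6 (Truncated factorization under feedback).** *If a stable SCM has a continuously differentiable rank map $F$, then under $P_{\mathrm{do}(x_I)}$ the free variables have density*

$$p(x_S\mid \mathrm{do}(x_I))=\det D_SF(x). \tag{4}$$

*Conversely, suppose that a family on $[0,1]^V$ satisfies Axiom 1 with $F$ continuously differentiable. If all the determinants in (4) are positive and (4) holds, then the family is generated by a stable SCM.*

*Proof.* By Axiom 3 and the change of variables formula for injective $C^1$ maps, the density is $|\det D_SF|$. Suppose that $x_S$ is interior and that $D_SF(x)$ has a negative eigenvalue. Let $v$ be a real eigenvector, extended by zero outside $S$. For small $\delta>0$, the points $x$ and $x+\delta v$ violate concordance. So there is no negative eigenvalue, and the determinant is nonnegative.

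For the converse we use the theorem of Gale and Nikaido [7]: a differentiable map on a rectangle is injective if all principal minors of its Jacobian are everywhere positive. The partial maps are therefore bijective. Hence the quantile SCM is simple, and it is stable by Lemma 1(i). By the first part, it has the densities (4). ∎

For an acyclic graph the matrix is triangular in a causal order, and (4) is the usual product.

**Example 7 (A two-cycle).** For $|a|,|b|\le\frac12$, define on $[0,1]^2$

$$F_1=x_1+a\,x_1(1-x_1)(1-2x_2),\qquad F_2=x_2+b\,x_2(1-x_2)(1-2x_1).$$

The product of the two mechanism densities $\partial_1F_1$ and $\partial_2F_2$ integrates to $1+ab/9$. Formula (4) subtracts $4ab\,x_1(1-x_1)x_2(1-x_2)$, whose integral is $ab/9$. The result is the equilibrium density of every simple continuous SCM with these two mechanism laws, whatever its noises. ◇

## 4. Causal graphs and Markov properties

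### 4.1. The causal graph

For a family that satisfies Axioms 1–3, the *causal graph* $G(F)$ has an arrow $j\to i$ whenever $j\ne i$ and $F_i$ depends on $x_j$. The graph of an SCM has an arrow $j\to i$ whenever $\phi_i$ depends on $x_j$.

**Corollary 8.** *Two stable SCMs generate the same family if and only if they have the same rank map $F$. Among the graphs of the stable SCMs that generate this family, $G(F)$ is the unique smallest.*

*Proof.* The first claim follows from Theorem 3. If $\phi_i$ does not depend on $x_j$, then neither does $F_i$, so every such graph contains $G(F)$. The quantile SCM has graph $G(F)$. ∎

### 4.2. The Markov property for $d$-separation

We say that $A$ and $B$ have *conditional rank at most $r$* given $C$ if, for almost every $x_C$, the conditional density of $(X_A,X_B)$ has the form

$$\sum_{k=1}^r\alpha_k(x_A)\beta_k(x_B).$$

The factors are integrable, may depend on $x_C$, and may be negative. Rank one is conditional independence.

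In this subsection we allow latent confounders. Let $G$ be a graph on $V\cup L$. The nodes of $L$ have no parents and carry independent variables $Z_\ell$ with values in arbitrary measurable spaces. Given $Z=z$, let $X$ have the observational distribution of a stable SCM with a continuously differentiable rank map $F^z$. We assume that $F_i^z(x)$ is measurable in $z$ and depends only on the variables indexed by $\mathrm{fa}(i)$.

**Theorem 9 ($d$-separation bounds the rank).** *Let $A,B,C\subseteq V$, and suppose that $C$ $d$-separates $A$ and $B$ in $G$. Then $A$ and $B$ have conditional rank at most*

$$\prod_K\binom{c_K}{\lfloor c_K/2\rfloor},\qquad c_K=|C\cap K|,$$

*given $C$. Here $K$ ranges over the strongly connected components of $G$.*

*Proof.* Take $W,A',B'$ as in Section 2.1. The equations indexed by $W\cap V$ involve no variable outside $W$. By Theorem 6, the variables in $W$ have joint density

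$$\det D_{W\cap V}F^z=\prod_{K\subseteq W\cap V}\det D_KF^z$$

with respect to the product of Lebesgue measure and the laws of the latent variables. The equality holds because the matrix is block triangular.

Fix $K$, and let $K_1$ be the set of $i\in K$ whose family meets $A'$. The rows in $K_1$ are functions of the variables in $A'\cup C$, and they vanish in the columns in $B'$. The remaining rows are functions of the variables in $B'\cup C$, and they vanish in the columns in $A'$.

Take the Laplace expansion along the rows $K_1$. A term vanishes unless the columns assigned to these rows are $K\cap A'$ together with a subset of $K\cap C$. That subset has size $|K_1|-|K\cap A'|$. So at most $\binom{c_K}{\lfloor c_K/2\rfloor}$ terms remain. Each is a function of the variables in $A'\cup C$ times a function of those in $B'\cup C$.

Multiply over $K$ and fix an $x_C$ at which the marginal density is finite and positive. This writes the conditional density of the variables in $A'\cup B'$ as a sum of at most the stated number of products. Choose such a representation, valid almost everywhere, with the fewest terms. Its factors $\beta_k$ are then linearly independent modulo null sets. We can thus choose points $w_l$, outside any prescribed null set, for which the matrix $(\beta_k(w_l))$ is invertible. Each $\alpha_k$ is consequently a linear combination of integrable sections of the density, and so is integrable. The same holds for the $\beta_k$. Integrating out $A'\setminus A$ and $B'\setminus B$ completes the proof. ∎

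**Remark 10.** For acyclic graphs the bound is one, which is the usual Markov property. In the graph $3\to1\rightleftarrows2\leftarrow4$ of Spirtes's counterexample [22], the variables $X_3$ and $X_4$ can be dependent given $(X_1,X_2)$, but their conditional rank is at most two.

No weaker graphical condition gives finite rank. If $A$ and $B$ are not $d$-separated by $C$, they are conditionally dependent in some linear Gaussian model on $G$ [22]. Partial covariances are rational in the coefficients, so the coefficients can be taken small enough for stability. The conditional density then contains a factor $\exp(x_A^{\top}Qx_B)$ with $Q\ne0$, and has infinite rank. ◇

## 5. Single-variable interventional families

### 5.1. A differential equation

As in [18], let $P_{\mathrm{do}(i)}$ be the joint distribution obtained when $X_i$ is randomized. We assume that it is drawn from a positive density $\rho_i$, so that for an SCM

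$$P_{\mathrm{do}(i)}=\int P_{\mathrm{do}(x_i)}\,\rho_i(x_i)\,dx_i.$$

A *single-variable family* is any list $(P,P_{\mathrm{do}(1)},\dots,P_{\mathrm{do}(N)})$ of probability measures on $\mathcal X$ in which $X_i$ has a positive density $\rho_i$ under $P_{\mathrm{do}(i)}$. The family has *weights* $h_i$ if

$$P_{\mathrm{do}(i)}(dx)=\rho_i(x_i)\,h_i(x)\,P(dx),\qquad i\in V. \tag{5}$$

In an acyclic model $1/h_i$ is the density $p(x_i\mid x_{\mathrm{pa}(i)})$, so each weight reveals one mechanism. Under feedback, (4) shows that $h_i$ also involves every cycle through $i$. The next lemma is used to separate these contributions.

**Lemma 11.** *Consider a stable SCM with rank map $F$, and put $g=F^{-1}$. Positive continuous functions $h_i$ are weights of its single-variable family if and only if*

$$\frac{\partial g_i}{\partial u_i}(u)=h_i(g(u))\qquad\text{for all }u\in\mathcal U^V,\ i\in V. \tag{6}$$

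*Proof.* By Theorem 3 we may use the quantile SCM. Fix $i$, and let $\gamma(t,u_{-i})$ be its response curve for $S=V$. The function $H(t,u_{-i})=F_i(\gamma(t,u_{-i}))$ is increasing in $t$, and is the inverse of $u_i\mapsto g_i(u)$.

Change coordinates by the homeomorphism $x\mapsto(t,u_{-i})=(x_i,F_{-i}(x))$, whose inverse is $\gamma$. The measure $P_{\mathrm{do}(i)}(dx)/\rho_i(x_i)$ becomes $dt\,du_{-i}$. The measure $P$ becomes the law of $(g_i(U),U_{-i})$, which is $H(dt,u_{-i})\,du_{-i}$. Thus (5) holds if and only if, for all $s<t$,

$$H(t,u_{-i})-H(s,u_{-i})=\int_s^t\frac{dr}{h_i(\gamma(r,u_{-i}))} \tag{7}$$

for almost every $u_{-i}$. Both sides are continuous, so "almost every" can be replaced by "every". Since $\gamma(g_i(u),u_{-i})=g(u)$, the rule for differentiating an inverse function shows that (7) is equivalent to (6). ∎

### 5.2. Axiomatization and identification

In this subsection $\mathcal X=[0,1]^V$. We call a single-variable family *Lipschitz* if it has positive Lipschitz weights. This holds, for example, if $p(x)$ and $p(x_{-i}\mid\mathrm{do}(x_i))$ are positive Lipschitz functions of $x$. Extend the weights to $\mathbb R^V$ by projecting onto the cube, and let $M>0$ be a common Lipschitz constant.

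**Lemma 12.** *The system*

$$g_i(u)=\int_0^{u_i}h_i\big(g(s,u_{-i})\big)\,ds,\qquad i\in V, \tag{8}$$

*has exactly one continuous solution $g:[0,1]^V\to\mathbb R^V$. Iterating its right-hand side from any continuous map converges uniformly to $g$. If $\tilde g$ is a continuous solution for weights $\tilde h_i$ with $|\tilde h_i-h_i|\le\delta$, then $\sup\|\tilde g-g\|\le2\delta e^{2MN}$.*

*Proof.* Use the complete norm $\|g\|_*=\sup_u e^{-2M\sum_j u_j}\|g(u)\|$. Since

$$M\int_0^{u_i}e^{2Ms}\,ds\le\tfrac12e^{2Mu_i},$$

the right-hand side of (8) is a contraction with constant $\frac12$. This proves the first two claims. It also gives $\|\tilde g-g\|_*\le\delta+\frac12\|\tilde g-g\|_*$, which proves the third. ∎

The map $g$ is defined by the family alone, so the next axiom makes no reference to a model.

**Axiom 4 (Consistency).** The solution $g$ of (8) is concordant, and $g(U)$ has distribution $P$ when $U$ is uniform on the cube.

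**Theorem 13 (Single-variable interventions determine all interventions).** *Consider a Lipschitz single-variable family on $[0,1]^V$.*

*(i) It is generated by a simple continuous SCM if and only if it satisfies Axiom 4.*

*(ii) Every simple continuous SCM that generates it has rank map $g^{-1}$. In particular, all these SCMs have the same causal graph $G(F)$ and the same distribution $P_{\mathrm{do}(x_I)}$, for every $I$ and $x_I$.*

*Proof.* Suppose a simple continuous SCM with rank map $F$ generates the family. It is stable by Lemma 1(i), so $F^{-1}$ satisfies (6). The $i$-th coordinate of $F^{-1}(u)$ vanishes when $u_i=0$, because $F_i(x)=0$ only if $x_i=0$. Hence $F^{-1}$ solves (8), and $F^{-1}=g$ by Lemma 12. Corollary 8 now gives (ii), and Axioms 2 and 3 give Axiom 4.

Conversely, assume Axiom 4. Since $g$ is continuous and $g(U)$ lies in the cube almost surely, $g$ maps into the cube. By (8), $g_i$ is strictly increasing in $u_i$ and vanishes at $u_i=0$. Dividing (5) by $\rho_i$ and integrating gives $\int h_i\,dP=1$. Therefore

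$$\mathbb E\,g_i(1,U_{-i})=\mathbb E\,h_i(g(U))=1.$$

As $g_i\le1$, continuity forces $g_i=1$ on the face $u_i=1$.

By the Poincaré–Miranda theorem, these boundary values imply that $g$ is onto the cube. It is injective by concordance. So $F=g^{-1}$ is continuous and concordant, with $F_i=0$ at $x_i=0$ and $F_i=1$ at $x_i=1$. Concordance, applied to points that differ only in coordinate $i$, shows that $F_i$ is strictly increasing in $x_i$. Thus $F$ is a rank map.

By Lemma 2, the quantile SCM of $F$ is stable. Its observational distribution is the law of $g(U)$, which is $P$. By Lemma 11 it has the weights $h_i$, so by (5) it generates each $P_{\mathrm{do}(i)}$. ∎

The competing SCMs in (ii) are not assumed to be smooth, and their graphs are unrestricted. The theorem also gives a procedure. One solves (8) by iteration and inverts $g$ to obtain $F$. A draw from $P_{\mathrm{do}(x_I)}$ is then obtained by solving $F_S(x_S,x_I)=U_S$.

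### 5.3. Unbounded variables

On $\mathbb R^V$ a condition on the tails takes the place of the boundary values. Call a continuous SCM *contractive* if there is a $\lambda<1$ such that

$$|\phi_i(x,e_i)-\phi_i(y,e_i)|\le\lambda\|x-y\|$$

for all $i,x,y,e_i$. Such an SCM is stable by Lemma 1(ii).

**Theorem 14.** *Let $X_i=m_i(X_{-i})+\epsilon_i$ be a contractive SCM on $\mathbb R^V$ in which each $m_i$ has a Lipschitz gradient. Suppose that $\epsilon_i$ has a positive $C^1$ density $f_i$ with $(\log f_i)'(t)\to\mp\infty$ as $t\to\pm\infty$. Then every contractive SCM with the same single-variable family, additive or not, has the same rank map.*

Gaussian noises satisfy the condition on $f_i$. The proof is in the Appendix.

## 6. Cases that need fewer or extra interventions

### 6.1. Fewer interventions

The number of experiments in Theorem 13 is optimal up to one among single-variable designs. Indeed, suppose that variables 1 and 2 are never intervened on. Take Example 7 with $(a,b)=(\frac12,0)$ or $(a,b)=(0,\frac12)$, and add independent uniform variables. The two models have different graphs and give the same data.

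For analytic models this gap closes, and many other designs also suffice.

**Proposition 15.** *Consider two simple continuous SCMs on $[0,1]^V$. Suppose their rank maps $F$ and $\tilde F$ are real analytic on the closed cube, with $\partial_iF_i(0)>0$ and $\partial_i\tilde F_i(0)>0$ for all $i$. Let $\mathcal S$ be a collection of subsets of $V$ whose indicator vectors span $\mathbb R^V$. If the SCMs agree under every intervention whose free set lies in $\mathcal S$, then $F=\tilde F$.*

*Proof.* By (4), $\det D_SF=\det D_S\tilde F$ for $S\in\mathcal S$. Since $F_i$ and $\tilde F_i$ vanish on the face $x_i=0$, both Jacobians are diagonal at the origin. Taking logarithms and using the spanning condition, we find that they have the same diagonal entries $k_i$ there.

Suppose $F\neq\tilde F$. Let $w$ be the lowest nonzero homogeneous part of the Taylor series of $\tilde F-F$ at the origin. It has degree $d\ge2$, and

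$$\det D_S\tilde F-\det D_SF=\Big(\prod_{j\in S}k_j\Big)\sum_{i\in S}\frac{\partial_iw_i}{k_i}+O(\|x\|^{d}).$$

The sum is homogeneous of degree $d-1$, so it vanishes for each $S\in\mathcal S$. By the spanning condition, $\partial_iw_i=0$ for all $i$. Since $w_i=0$ on $x_i=0$, we get $w=0$, a contradiction. ∎

Thus, in this class, $P$ and any $N-1$ single-variable interventions suffice. The sets $V\setminus\{i\}$ also span, so the $N$ single-variable interventions determine $P$ itself. This is a cyclic counterpart of the uniqueness of the underlying distribution that was proved for acyclic graphs in [18].

For some known graphs no experiment is needed. The next result covers every directed cycle of length at least three.

**Proposition 16.** *Let $G$ be a graph on $V$ with $|\mathrm{fa}(i)\cap\mathrm{fa}(j)|\le1$ for all $i\ne j$. Consider simple continuous SCMs on $[0,1]^V$ whose graphs are contained in $G$ and whose rank maps are $C^1$ with $\partial_iF_i>0$ on the closed cube. Within this class, $P$ determines $F$.*

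*Proof.* Let $F$ and $\tilde F$ give the same $P$. Put $k_i=\partial_iF_i$ and $r_i=\log(\partial_i\tilde F_i/k_i)$. These are functions of $x_{\mathrm{fa}(i)}$.

Fix $i$, and consider the face on which all coordinates outside $\mathrm{fa}(i)$ vanish. On this face, the rows $j\notin\mathrm{fa}(i)$ of either Jacobian have no off-diagonal entries. The rows $j\in\mathrm{pa}(i)$ have no off-diagonal entries in the columns $\mathrm{fa}(i)$. Each determinant is therefore the product of its diagonal, and (4) gives $\sum_jr_j=0$ on the face. There, each $r_j$ with $j\ne i$ depends on at most one coordinate. Hence

$$r_i(x)=r_i(0)+\sum_{j\in\mathrm{fa}(i)}a_{ij}(x_j),\qquad a_{ij}(0)=0,$$

with continuous $a_{ij}$. Restricting $\sum_ir_i=0$ to the $j$-th axis gives $a_{jj}=-\sum_{i:\,j\in\mathrm{pa}(i)}a_{ij}$.

Since $\int k_ie^{r_i}dx_i=1$, we also have

$$\sum_{j\in\mathrm{pa}(i)}a_{ij}(x_j)=-r_i(0)-\log\int_0^1k_i(x)\,e^{a_{ii}(x_i)}\,dx_i.$$

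Write $\operatorname{osc}$ for maximum minus minimum. The left side has oscillation $\sum_{j\in\mathrm{pa}(i)}\operatorname{osc}a_{ij}$. The right side has oscillation at most $\operatorname{osc}a_{ii}$. It is strictly smaller unless $a_{ii}=0$, because $k_i$ is a probability density in $x_i$ that is bounded away from zero. Therefore

$$\sum_j\operatorname{osc}a_{jj}\le\sum_i\sum_{j\in\mathrm{pa}(i)}\operatorname{osc}a_{ij}\le\sum_i\operatorname{osc}a_{ii},$$

and equality forces every $a_{ij}$ to vanish. So each $r_i$ is constant, and it is zero by normalization. Integrating in $x_i$ gives $F_i=\tilde F_i$. ∎

### 6.2. Discontinuous mechanisms

**Example 17 (Continuity cannot be dropped).** Let the variables and the independent uniform noises take values in $[0,1)$, with addition modulo one. Let $\psi$ be smooth, nonconstant and $1$-periodic, with $|\psi'|<1$. Write $Y=X_3-X_1-X_2$, and define the three mechanisms implicitly by

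$$X_1+\psi(Y)=\epsilon_1,\qquad X_2-\psi(Y)=\epsilon_2,\qquad Y=\epsilon_3.$$

The $i$-th equation determines $X_i$ from the other variables, because its left side is a diffeomorphism of the circle in $X_i$.

If $3\in S$, then $Y=\epsilon_3$, and the equations in $S$ have a unique solution whose coordinates are independent and uniform. If $S=\{1,2\}$, adding the two equations gives $X_1+X_2=\epsilon_1+\epsilon_2$. Then $X_1=\epsilon_1-\psi(x_3-\epsilon_1-\epsilon_2)$, and $(X_1,X_2)$ is again uniform.

So this SCM is simple. Its single-variable family is that of three unrelated uniform variables, with all weights equal to one. Yet under $\mathrm{do}(x_2,x_3)$ the variable $X_1$ has the nonconstant density $1-\psi'(x_3-x_1-x_2)$. Concurrent interventions are needed to detect this. ◇

## 7. Summary and discussion

For real variables with continuous mechanisms and independent noises, stable feedback preserves much of the acyclic theory. Three axioms characterize the interventional families, and the causal graph is derived from the family. The truncated product becomes a determinant, and $d$-separation becomes a bound on rank. Under the regularity conditions of Section 5, observation and single-variable interventions determine all joint interventions. None of this requires transitivity of cause, composition, intersection or faithfulness.

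Latent confounders are allowed only in Theorem 9. Some such restriction is unavoidable for identification: with unrestricted confounding, single-variable interventions do not determine joint ones even in acyclic models [19]. Our proofs also use the order of the real line, so they do not cover vector-valued nodes.

Propositions 15 and 16 rely on the boundary of the state space, and we make no claim that they lead to stable estimators. Lemma 12 does give a stability bound for the recovery of $g$, with a constant that grows exponentially in $N$. Two questions remain open. One is whether the observational distribution can be omitted from Theorem 13 without assuming analyticity. The other is whether the spanning condition in Proposition 15 is necessary.

## Appendix

### Proof of Lemma 2

Suppose that $F$ is concordant and its partial maps are onto. Concordance makes the partial maps injective, so the quantile SCM is simple. Apply concordance to $\gamma(t)$ and $\gamma(T)$, where $t\ne T$. Only the index $i$ can give a nonzero product, so $F_i(\gamma(t))-u_i$ has the sign of $t-T$. By (2), this is (1).

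Conversely, suppose that the quantile SCM is stable. The partial maps are then bijective. For a pair $x,y$, call an index $k$ *tied* if $x_k=y_k$ or $F_k(x)=F_k(y)$. If $x_i\ne y_i$ and all other indices are tied, then

$$(x_i-y_i)\big(F_i(x)-F_i(y)\big)>0. \tag{9}$$

To see this, take $u=F(x)$ and $S=\{i\}\cup\{k:F_k(x)=F_k(y)\}$. Then $x=\gamma(T)$ and $y=\gamma(y_i)$, so (9) follows from (1) and (2).

If $F$ is not concordant, choose a violating pair $x\ne y$ with the fewest untied indices. Each untied index gives a negative product. By (9) there are at least two of them, say $i$ and $j$.

Let $S'=\{k:F_k(x)=F_k(y)\}$. Let $y(t)$ solve the equations $F_k(y(t))=F_k(y)$, $k\in S'$, with $i$-th coordinate $t$ and all other coordinates outside $S'$ as in $y$. This curve is continuous by Lemma 1(iii). Along it, tied indices remain tied, and $y(t)\neq x$ because coordinate $j$ does not move. Move $t$ from $y_i$ towards $x_i$, and stop when one of the negative products first vanishes. This gives a violating pair with fewer untied indices, a contradiction. ∎

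### Proof of Theorem 14

Let $\Phi_i$ be the distribution function of $\epsilon_i$, and put $z_i(x)=x_i-m_i(x)$. The additive model has rank map $F_i=\Phi_i\circ z_i$. By (4), its weights are

$$h_i(x)=\frac{e^{\kappa_i(x)}}{f_i(z_i(x))},\qquad \kappa_i=\log\frac{\det(\mathrm{Id}-D_{V\setminus\{i\}}m)}{\det(\mathrm{Id}-D_Vm)}.$$

Let $\lambda<1$ be a contraction constant for both models. Every principal submatrix of $D_Vm$ has spectral radius at most $\lambda$, so both determinants are at least $(1-\lambda)^N$. Hence $\kappa_i$ is bounded and Lipschitz.

Let $g$ and $\tilde g$ be the inverse rank maps of the two models, and put $v=\tilde g-g$. Quantile functions inherit the contraction bound. From here on we use only that both quantile SCMs are contractive and have the weights $h_i$. The roles of $g$ and $\tilde g$ are thus symmetric.

*Step 1: $v$ is bounded.* Along a response curve of $i$, every other coordinate changes by at most $\lambda\|\gamma(t)-\gamma(s)\|$. So $\|\gamma(t)-\gamma(s)\|=|t-s|$, and the difference quotients of $t\mapsto z_i(\gamma(t))$ lie in $[1-\lambda,1+\lambda]$. By (7),

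$$u_i=\int_{-\infty}^{g_i(u)}f_i\big(z_i(\gamma(t))\big)\,e^{-\kappa_i(\gamma(t))}\,dt,$$

and $1-u_i$ is the corresponding integral over $[g_i(u),\infty)$. Write $\zeta_i=z_i(g(u))$ and $\tilde\zeta_i=z_i(\tilde g(u))$. A change of variables shows that $\Phi_i(\zeta_i)/u_i$ and $(1-\Phi_i(\zeta_i))/(1-u_i)$ lie between two positive constants. The same holds for $\tilde\zeta_i$. With $\Lambda_i=\log(\Phi_i/(1-\Phi_i))$, there is therefore a constant $M_1$ such that

$$\Big|\Lambda_i(\zeta_i)-\log\frac{u_i}{1-u_i}\Big|\le M_1,\qquad \Big|\Lambda_i(\tilde\zeta_i)-\log\frac{u_i}{1-u_i}\Big|\le M_1. \tag{10}$$

Far in the left tail we have $f_i'\ge f_i$, and hence $f_i\ge\Phi_i$. Similarly $f_i\ge1-\Phi_i$ far in the right tail. So $\Lambda_i'=f_i/\Phi_i+f_i/(1-\Phi_i)$ is bounded away from zero. Now (10) gives $|\tilde\zeta_i-\zeta_i|\le M_2$ for a constant $M_2$. It follows that $\|v\|\le M_2+\lambda\|v\|$, so $v$ is bounded.

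*Step 2: differential inequalities.* Fix $\theta\in(\lambda,1)$ and $\delta\in(0,1)$, and let $Q=(0,1-\delta]^V$. Consider $u\in Q$ and $i$ such that

$$v_i(u)>\theta\|v(u)\|. \tag{11}$$

Then $(1-\lambda/\theta)v_i\le\tilde\zeta_i-\zeta_i\le2v_i$, and $|\kappa_i(\tilde g)-\kappa_i(g)|$ is at most a constant times $v_i$. Also,

$$\log\frac{h_i(\tilde g)}{h_i(g)}=\kappa_i(\tilde g)-\kappa_i(g)-\int_{\zeta_i}^{\tilde\zeta_i}(\log f_i)'(t)\,dt. \tag{12}$$

By (10), $\zeta_i$ and $\tilde\zeta_i$ tend to $-\infty$ as $u_i\to0$, uniformly in $u_{-i}$. So there is an $\eta>0$ such that (12) is at most $-v_i$ whenever $u_i\le\eta$. By (6), $\partial_iv_i=h_i(\tilde g)-h_i(g)$, and we obtain

$$\partial_iv_i\le-(1-e^{-v_i})\,\partial_ig_i\qquad\text{if (11) holds and }u_i\le\eta. \tag{13}$$

If $\eta\le u_i\le1-\delta$, then $\zeta_i$ and $\tilde\zeta_i$ lie in a fixed compact interval. In that case both weights are bounded, and the absolute value of (12) is at most a constant times $v_i$. Combining the two cases gives a constant $M_3\ge0$ such that $\partial_iv_i\le M_3v_i$ wherever (11) holds in $Q$.

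*Step 3: conclusion.* Let

$$\Delta=\sup_{u\in Q}e^{-M_3\sum_ju_j}\|v(u)\|,$$

which is finite by Step 1. Suppose that $\Delta>0$. After exchanging $g$ and $\tilde g$ if necessary, there are $i$ and a point of $Q$ at which $w=e^{-M_3\sum_ju_j}v_i$ exceeds $\theta\Delta$.

Wherever $w>\theta\Delta$, inequality (11) holds, and so $\partial_iw\le0$. Hence $w$ stays above $\theta\Delta$ as $u_i$ decreases to zero with $u_{-i}$ fixed. In particular, $v_i>\theta\Delta$ along this segment.

Put $c=1-e^{-\theta\Delta}$. By (13), $v_i+cg_i$ is nonincreasing in $u_i$ for small $u_i$, so it is bounded below as $u_i\to0$. But $g_i\to-\infty$ and $v_i$ is bounded, which is a contradiction. Thus $\Delta=0$. Since $\delta$ was arbitrary, $g=\tilde g$. ∎
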